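\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Phantoms on Barlow surfaces]{Genus two pencils and phantom categories on determinantal Barlow surfaces}
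\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning, Graf von Bothmer, Katzarkov and Sosna proved that Barlow's surface and its generic small determinantal deformations carry an exceptional sequence of eleven line bundles whose orthogonal is a phantom, and that the category generated by the sequence is generically constant. Their proof depends on computer calculations over a finite field. We give a proof by hand, valid for every determinantal Barlow surface. It uses a different sequence, adapted to a $(-3)$-curve and to the genus $2$ pencil which this curve determines.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

A nonzero admissible subcategory of the bounded derived category of a smooth complex projective variety is called a \emph{phantom} if its Grothendieck group and its Hochschild homology both vanish. Subcategories with no Hochschild homology and with finite Grothendieck group were found on the classical Godeaux surface \cite{BBS} and on Burniat surfaces \cite{AO}. The first phantoms were then constructed by B\"ohning, Graf von Bothmer, Katzarkov and Sosna on Barlow surfaces \cite{BBKS}, and by Gorchinskiy and Orlov on products of surfaces \cite{GO}. Krah later found one on a rational surface \cite{Krah}.

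This article gives a new proof of the main theorem of \cite{BBKS}. Let $(S_t)_{t\in T}$ be the family of determinantal Barlow surfaces, recalled in Section \ref{sConstruction}. One of its members, denoted $S_0$, is Barlow's original surface \cite{Barlow}.

\begin{theorem}\label{tMain}
For every $t\in T$ there is a semiorthogonal decomposition
\[
\Db(S_t)=\langle \sA_t,\sL_{1,t},\dots,\sL_{11,t}\rangle
\]
in which $(\sL_{1,t},\dots,\sL_{11,t})$ is an exceptional sequence of line bundles and $\sA_t$ is a phantom. Over a sufficiently small neighbourhood $U$ of any point of $T$ the $\sL_{i,t}$ can be chosen to vary in families, in such a way that the categories $\langle\sL_{1,t},\dots,\sL_{11,t}\rangle$ are equivalent to one another for all $t$ outside a proper closed analytic subset of $U$.
\end{theorem}

Applied at $S_0$, this gives all the assertions of \cite[Thm.\ 1.1]{BBKS}.

In \cite{BBKS} the line bundles are expressed through a stock of $8$ elliptic curves and $32$ curves of genus $3$. These curves, their intersection numbers, the cohomology of the $240$ roots of the Picard lattice and the forward extension groups are all computed with Macaulay2, working over $\mathbb F_{421}$. Non-fullness of the sequence can by now be deduced from general results \cite{Kuz15,LZ1,LZ2}. For its existence and its rigidity, however, we know of no other proof, and recent work on these phantoms \cite{KLP,LZ2} starts from the sequence of \cite{BBKS}.

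Our argument runs as follows. The surface has an involution whose only fixed curve is a $(-3)$-curve $L$, and $F=3K-L$ moves in a pencil of genus $2$. Comparing a curve of canonical degree $1$ with its image under the involution shows that its intersection number with $F$ is $0$, $2$ or $6$. We choose the sequence so that this fact yields nearly all the required vanishing. What remains is settled by a suitable choice and ordering of five of the bundles. Rigidity needs one further vanishing statement, which comes from the base points of $|2K|$.

Several ingredients are borrowed. The use of the $E_8$-lattice, and the proof of rigidity by counting degrees in a minimal $A_\infty$-model, come from \cite{BBS,BBKS}; see also \cite{AO}. On $S_0$, the curve $L$ and the divisors $E_j^\pm$ below appear in \cite{BBKS}. The pencils $|3K-L|$ and $|4K-L|$ are the analogues of those studied by Dolgachev and Werner on the Craighero--Gattazzo surface \cite[Sect.\ 3]{DW}; see also \cite{Reid}. The bicanonical pencil of Barlow surfaces was investigated in \cite{CP,Lee}. Apart from standard theory, we quote only the construction of the surfaces (Remark \ref{rFacts}) and Voisin's theorem on their zero-cycles (Theorem \ref{tVoisin}). Both are inputs to \cite{BBKS} as well.

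The paper is organized as follows. Section \ref{sConstruction} recalls the surfaces and finds $L$. The sequence is written down in Section \ref{sLattice}. Section \ref{sCurves} treats curves of degree $1$, and Section \ref{sExceptional} deduces that the sequence is exceptional. Rigidity is proved in Section \ref{sDeformation}, and Section \ref{sPhantom} shows that the orthogonal is a phantom.

\section{Notation and first properties of the surfaces}\label{sConstruction}

Take indices in $\ZZ/5$, let $x_1,\dots,x_4$ be coordinates on $\PP^3$ and put $x_0=0$. The matrix
\[
A=(a_{ij}x_{i+j})_{i,j\in\ZZ/5},\qquad a_{ij}=a_{ji}=a_{-i,-j},
\]
depends on a parameter $t\in\CC^6$. Let $Q\subset\PP^3$ be the quintic $\det A=0$. Let $Y\subset\PP(1^4,2^5)$ be given by $Ay=0$ and $y_iy_j=\mathrm{adj}(A)_{ij}$, and let $\varphi\colon Y\to Q$ be the projection. With $\xi$ a primitive fifth root of unity, $Y$ has the automorphisms
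\[
\sigma(x_i,y_j)=(\xi^ix_i,\xi^{-j}y_j),\quad
\tau(x_i,y_j)=(x_{-i},y_{-j}),\quad
\iota(x_i,y_j)=(x_i,-y_j).
\]
Put $\beta=\iota\tau$. The group $G=\langle\sigma,\beta\rangle$ is dihedral of order $10$ and commutes with $\iota$.

\begin{remark}\label{rFacts}
The following classical facts hold for $t$ in a Zariski open set $T\subset\CC^6$ containing the parameter of $S_0$; see \cite{Barlow,Cat,Lee} and the summary in \cite[Sect.\ 2]{BBKS}.
\begin{enumerate}
\item $Y$ is smooth, the singularities of $Q$ are $20$ nodes, and $\varphi$ is a double cover branched exactly at the nodes. One has $\omega_Y=\varphi^*\sO(1)$ and $H^0(\omega_Y)=\langle x_1,\dots,x_4\rangle$.
\item $\sigma$ has no fixed point on $Q$, and $\beta$ has exactly four fixed points on $Y$. Thus $X=Y/G$ has four nodes.
\item The minimal resolution $S_t$ of $X$ is simply connected, with $p_g=q=0$ and $K^2=1$.
\end{enumerate}
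The $S_t$, $t\in T$, are the \emph{determinantal Barlow surfaces}.
\end{remark}

We fix $t\in T$ and write $S=S_t$, $K=K_S$. The group $\Pic S=H^2(S,\ZZ)$ is a unimodular lattice of signature $(1,8)$. The \emph{degree} of a divisor $D$ is $K.D$. Let $C_1,\dots,C_4$ be the $(-2)$-curves over the nodes of $X$, and let $\Lambda\subset\Pic S$ be their span. The symbol $\equiv$ always denotes congruence modulo $\Lambda$.

\begin{remark}\label{rBasic}
We record some immediate consequences.
\begin{enumerate}
\item Since $\omega_Y$ is ample, all irreducible curves except the $C_i$ have positive degree. So an effective divisor of degree $0$ lies in $\Lambda$, and one of degree $1$ is congruent to its unique component of positive degree.
\item The moving part $M$ of a pencil has degree at least $2$. Indeed, if $K.M=1$, then $M^2$ is odd and nonnegative, so $M=K$ by the index theorem, contrary to $p_g=0$.
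\item The double cover $V=Y/\langle\sigma\rangle\to X$ is branched exactly at the nodes, so $\sum C_i=2\delta$ for some $\delta\in\Pic S$. No class congruent to $K+\delta$ is effective: a section would give a nonzero $2$-form on $V$ minus four points, whereas $H^0(\omega_V)=H^0(\omega_Y)^\sigma=0$.
\item On the variables $x_i$, both $\sigma$ and $\tau$ have determinant $1$ and preserve $\det A$. Hence the residue isomorphism $H^0(\omega_Y)=\langle x_1,\dots,x_4\rangle$ is equivariant, and a form of degree $m$ invariant under $\sigma$ and $\tau$ defines a section of $mK$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lBase}
The sections $h_1=x_1x_4$ and $h_2=x_2x_3$ form a basis of $H^0(2K)$. They have four common zeros outside $\bigcup C_i$, and at each of these they are local coordinates.
\end{lemma}

\begin{proof}
We have $h^0(2K)=K^2+1=2$. The locus $h_1=h_2=0$ in $\PP^3$ consists of four coordinate lines. On such a line, with coordinates $x_a,x_b$, the $\sigma$-invariant quintic $\det A$ has the form $cx_a^5+c'x_b^5$, and $cc'\ne0$ because $\sigma$ acts freely on $Q$. So the line meets $Q$ transversally in five smooth points, none of them a coordinate point. This gives $40$ points of $Y$ at which $h_1,h_2$ are local coordinates. The group $G$ permutes them freely, since each of its involutions carries each of the four lines to a disjoint line.
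\end{proof}

\begin{proposition}\label{pInvolution}
The involution induced by $\iota$ on $S$ has exactly one curve $L$ of fixed points. It is smooth, rational and disjoint from the $C_i$, with $K.L=1$ and $L^2=-3$. Moreover,
\begin{equation}\label{eInvariant}
2\,\iota D\equiv 2D\qquad\text{for all }D\in\Pic S.
\end{equation}
\end{proposition}

\begin{proof}
Consider the disjoint lines $\ell^\pm=\{x_4=\pm x_1,\ x_3=\pm x_2\}$. Every $\tau$-invariant form of odd degree vanishes on $\ell^-$, so $\ell^-\subset Q$. If $\beta$ or $\tau$ fixes a point of $Y$ with Jacobian determinant $\pm1$, then the $2$-forms $x_1\mp x_4$ and $x_2\mp x_3$, which have the opposite eigenvalue, vanish there. Hence isolated fixed points of these two involutions lie over $\ell^+$, and fixed curves lie over $\ell^-$.

So $\beta$ preserves every fibre of $\varphi$ over $\ell^-$ without fixing a point of it. It follows that $\varphi^{-1}(\ell^-)$ is \'etale over $\ell^-$, and consists of two disjoint lines which are exchanged by $\beta$ and on which $\beta=\iota$. The five lines $\sigma^i\ell^-$ are disjoint, since a point on two of them would be fixed by two different involutions $\sigma^{2i}\tau$, hence by $\sigma$. We obtain ten disjoint lines in $Y$, permuted simply transitively by $G$. Their image $L$ is a smooth rational curve of degree $1$ which avoids the nodes and is fixed pointwise by $\iota$. Adjunction gives $L^2=-3$.

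The nodes of $X$ correspond bijectively to the fixed points of $\beta$. If $\iota$ fixed one of these points, then $d\iota=d\beta=-1$ there, which would force $\tau=\mathrm{id}$. So $\iota$ exchanges the $C_i$ in two pairs. A fixed curve of $\iota$ on $S$ therefore comes from a fixed curve of some $g\iota$ on $Y$, with $g\in G$. By Remark \ref{rFacts}, $g$ is not a power of $\sigma$. Thus $g\iota$ is $G$-conjugate to $\tau$, and the curve is $L$.

Let $k$ be the number of isolated fixed points of $\iota$ on $S$. The holomorphic and topological Lefschetz formulas read
\[
1=\tfrac k4+\tfrac12+\tfrac{L^2}4,\qquad 2+\mathrm{tr}(\iota\,|\,H^2(S,\QQ))=k+2.
\]
So the trace is $5$, and the $(-1)$-eigenspace has dimension $2$. It is then spanned by the classes $C_i-\iota C_i$. Hence $D-\iota D=\sum m_iC_i$ with $m_i\in\QQ$, and intersecting with $C_i$ shows that $2m_i\in\ZZ$.
\end{proof}

\section{The Picard lattice and a numerically exceptional sequence}\label{sLattice}

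We have $\Pic S=\ZZ K\oplus K^\perp$. The lattice $K^\perp$ is even, unimodular and negative definite of rank $8$, so it is $-E_8$. Its vectors of square $-2$ are called \emph{roots}.

\begin{lemma}\label{lFrame}
There is an orthogonal basis $\ep_0,\dots,\ep_7$ of $K^\perp\otimes\QQ$, with $\ep_i^2=-1$, such that
\begin{gather*}
K^\perp=\Bigl\{v=\sum v_i\ep_i \;:\; (v_i)\in\ZZ^8\cup(\tfrac12+\ZZ)^8,\ \sum v_i\in2\ZZ\Bigr\},\\
L=K-2\ep_0,\qquad \Lambda=\langle\ep_4\pm\ep_6,\ \ep_5\pm\ep_7\rangle.
\end{gather*}
\end{lemma}

\begin{proof}
The first line is the usual model of $E_8$. The class $K-L\in K^\perp$ has square $-4$, and the Weyl group is transitive on such vectors \cite[Ch.\ 4, \S8]{CS}. So we may assume $K-L=2\ep_0$. The $C_i$ are then mutually orthogonal roots of the form $\pm\ep_a\pm\ep_b$ with $a,b\ge1$. Two of them which share an index share both indices. Since $\delta$ lies in $K^\perp$ and has $\delta_0=0$, its coordinates are integers, so no index occurs in just one $C_i$. After renumbering, $\Lambda$ is as stated.
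\end{proof}

We call such a basis a \emph{frame}, and fix one. For any $j\in\{1,\dots,5\}$, changing the signs of $\ep_j$ and $\ep_7$ gives another frame. In every frame,
\[
\delta\equiv\pm\ep_4\pm\ep_5\equiv\pm\ep_6\pm\ep_7.
\]
Put $F=3K-L=2K+2\ep_0$. For $v\in K^\perp$ we have
\begin{equation}\label{eNumerics}
F.(dK+v)=2d-2v_0,\qquad \chi(dK+v)=1+\tfrac12\bigl(d(d-1)+v^2\bigr).
\end{equation}

Let $u=\frac12(\ep_1+\dots+\ep_5)$, and let $j_1,\dots,j_5$ be an ordering of $1,\dots,5$, to be chosen in Lemma \ref{lGraph}. Define
\begin{equation}\label{eSequence}
\begin{aligned}
D_1,\ D_2&=u+\tfrac12\ep_0\pm\tfrac12(\ep_6-\ep_7),\\
D_3&=K-\ep_0,\\
D_4,\dots,D_8&=\ep_{j_1},\dots,\ep_{j_5},\\
D_9&=\ep_0-K,\\
D_{10},\ D_{11}&=u-\tfrac12\ep_0\pm\tfrac12(\ep_6+\ep_7).
\end{aligned}
\end{equation}
All these vectors lie in $\ep_0+\Pic S$, and we set $\sL_i=\sO_S(D_i-\ep_0)$. For example, $\sL_3=\sO_S(L)$ and $\sL_9=\sO_S(-K)$.

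Subtracting, one finds that for $a<b$ the class $D_a-D_b$ has the following type:
\begin{equation}\label{eTable}
\begin{array}{c|ccccc}
a\,\backslash\, b& 2&3&4,\dots,8&9&10,11\\ \hline
1,2&\eta&w-K&r&K-r&\rho\\
3&&&K-\rho&K+L&K-r\\
4,\dots,8&&&\ep_j-\ep_k&K-\rho&r\\
9&&&&&w-K\\
10&&&&&\eta
\end{array}
\end{equation}
Here $\eta$ stands for a root congruent to $\delta$, $r$ for a root with $r_0=\frac12$, $\rho$ for a root with $\rho_0=1$, and $w$ for a vector of $K^\perp$ with $w^2=-4$ and $w_0=\frac32$. By \eqref{eNumerics} every entry has $\chi=0$, so the sequence $(\sL_i)$ is numerically exceptional.

\begin{remark}
In the language of Hille and Perling \cite{HP}, the sequence corresponds to a toric system with self-intersection numbers
\[
(-2,-3,-1,-2,-2,-2,-2,-1,-3,-2,-1).
\]
Only five classes of degree $2$, and none of higher degree, occur among the $D_a-D_b$ and their Serre duals. The system is placed in $\Pic S$ so that all five meet $L$ negatively.
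\end{remark}

\section{The genus two pencil and curves of degree one}\label{sCurves}

Note that $F^2=0$, $K.F=2$, $F.L=6$ and $F.C_i=0$.

\begin{proposition}\label{pPencil}
The class $F$ is the fibre class of a genus $2$ fibration $S\to\PP^1$ without multiple fibres. On the generic fibre, $\iota$ acts as the hyperelliptic involution and $L$ cuts out the six Weierstrass points.
\end{proposition}

\begin{proof}
The invariant cubics $x_1^2x_3+x_2x_4^2$ and $x_1x_2^2+x_3^2x_4$ vanish on $\ell^-$. They therefore define a pencil in $|3K-L|$, all of whose members are preserved by $\iota$. By Remark \ref{rBasic}, its fixed part $Z$ lies in $\Lambda$. Then $0\le(F-Z)^2=Z^2$, so $Z=0$. As $F^2=0$, there are no base points.

A class of square $0$ has even degree, so $F$ is primitive. Since $q=0$, it follows that the fibres are connected and not multiple. They have genus $2$ by adjunction. An involution of a genus $2$ curve with six fixed points is the hyperelliptic one.
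\end{proof}

A divisor is called \emph{vertical} if its components are contained in fibres.

\begin{lemma}\label{lVertical}
For $1\le j\le7$, each of the classes $\frac12F\pm\ep_j=K+\ep_0\pm\ep_j$ contains an effective vertical divisor $E_j^\pm$, and $h^0(K+E_j^\pm)=1$.
\end{lemma}

\begin{proof}
Let $e$ be one of these classes, so that $F.e=0$, $K.e=1$ and $e^2=-1$. It defines a rational point of the Jacobian of the generic fibre. Since $\iota$ acts on the Jacobian as $-1$, this point is killed by $4$, by \eqref{eInvariant}. Points of order $2$ correspond to unordered pairs of Weierstrass points. As $L$ is irreducible, the Galois group permutes the six Weierstrass points transitively, so no point of order $2$ is rational. Hence $e$ is trivial on the generic fibre, and we can write $e=E+nF$ with $E$ effective, vertical and containing no whole fibre.

By Zariski's lemma \cite[III.8.2]{BHPV}, a nonzero effective divisor supported in a fibre has square at most $-1$, unless it is a multiple of the fibre. As $E^2=-1$, the divisor $E$ is supported in a single fibre $\Phi$. Write $E-\Phi=Z_1-Z_2$, with $Z_1,Z_2$ effective and without common component. Then $Z_2\neq0$. If also $Z_1\ne0$, we get $-1=(Z_1-Z_2)^2\le-2$. So $E\le\Phi$, and $0\le K.E=1-2n\le2$ gives $n=0$.

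If $E=E'+E''$ with both parts effective and nonzero, then $2E'.E''=-1-E'^2-E''^2>0$. So $E$ is $1$-connected, and $h^0(\sO_E)=1$ \cite[II.12]{BHPV}. Since $E$ has arithmetic genus $1$ and $p_g=q=0$, we obtain $h^0(K+E)=h^0(\omega_E)=1$.
\end{proof}

The next statement is the main step.

\begin{proposition}\label{pDegreeOne}
If $\Gamma\ne L$ is an irreducible curve of degree $1$, then $F.\Gamma\in\{0,2\}$.
\end{proposition}

\begin{proof}
We have $0\le F.\Gamma=3-L.\Gamma\le3$. Suppose that $F.\Gamma$ is odd. Then $\iota\Gamma\ne\Gamma$, since otherwise $\iota$ would fix a point of $\Gamma$ in every general fibre, and $\Gamma$ would be a fixed curve.

By \eqref{eInvariant} there is a nonconstant rational function $\psi$ with divisor $2\,\iota\Gamma-2\Gamma+\sum m_iC_i$. The curves $\Gamma$ and $\iota\Gamma$ cut out the same divisor on $L$, and the $C_i$ do not meet $L$. So $\psi$ restricts to a constant $c$ on $L$. The zero divisor of $\psi-c$ has degree $2$ and contains $L$. Hence
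\[
2\Gamma\equiv L+\Gamma'
\]
for an irreducible curve $\Gamma'$ of degree $1$. Since $F.\Gamma'=2F.\Gamma-6\le0$, we have $F.\Gamma'=0$.

Write $\Gamma=K+v$. As $F.\Gamma=2-2v_0$ is odd, all $v_i$ lie in $\frac12+\ZZ$. Now $\Gamma'.E_1^\pm=\mp2v_1$ is negative for one choice of sign. For this sign $\Gamma'$ is the component of degree $1$ of $E_1^\pm$, so $\Gamma'\equiv E_1^\pm$. But the $\ep_2$-coordinate of $\Gamma'$ is $2v_2\ne0$, while that of $E_1^\pm$ and of every element of $\Lambda$ is $0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cEffective}
Let $v\in K^\perp$. If $K+v$ is effective, then $v_0\in\{1,0,-2\}$. If $2K+v$ is effective, then $v_0\ne-\frac32$.
\end{corollary}

\begin{proof}
By Proposition \ref{pDegreeOne}, an effective divisor $D$ of degree $1$ has $F.D\in\{0,2,6\}$. An effective divisor $D$ of degree $2$ is congruent either to a sum of two curves of degree $1$ or to an irreducible curve of degree $2$. In the first case $F.D$ is even, and in the second $F.D=6-L.D\le6$. So $F.D\ne7$. Now apply \eqref{eNumerics}.
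\end{proof}

The corollary does not decide whether $K+\ep_j-\ep_k$ is effective, and we shall not need to know. For distinct $j,k\in\{1,\dots,5\}$, draw an \emph{arrow} $j\to k$ if this class is effective.

\begin{lemma}\label{lGraph}
In any frame, at most one arrow leaves each vertex. There are a frame and an ordering $j_1,\dots,j_5$ of the vertices for which all arrows point forwards.
\end{lemma}

\begin{proof}
By Lemma \ref{lVertical}, exactly one member $\Theta_j^\pm$ of $|K+F|$ contains $E_j^\pm$. Since $(K+\ep_j-\ep_k)+E_j^-+E_k^+=K+F$, an arrow $j\to k$ forces $\Theta_j^-=\Theta_k^+$.

A member of $|K+F|$ has degree $3$ and is not vertical, so it contains at most two vertical curves of degree $1$. Thus it cannot contain three pairwise incongruent divisors $E_j^\pm$. For $j\le5$, the only congruences among these divisors are $E_4^+\equiv E_4^-$ and $E_5^+\equiv E_5^-$. Two different arrows $j\to k$ and $j\to l$ would put $E_j^-,E_k^+,E_l^+$ in one member. This proves the first assertion.

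Choose any total order $\preceq$ on the finite set of divisors $\Theta_j^\pm$. Changing the sign of $\ep_j$ exchanges $\Theta_j^+$ and $\Theta_j^-$, so we can choose the frame with $\Theta_j^+\preceq\Theta_j^-$ for all $j\le5$. Suppose that the arrows of this frame contain a directed cycle. Along each arrow $j\to k$ we have $\Theta_j^+\preceq\Theta_j^-=\Theta_k^+$, so all the $\Theta_j^\pm$ on the cycle coincide. By Remark \ref{rBasic}(3) there is no arrow between $4$ and $5$, so the cycle contains an arrow $j\to k$ with $j\le3$. Then $E_j^+,E_j^-,E_k^+$ lie in one member of $|K+F|$, which is impossible. Hence there is no directed cycle, and the required ordering exists.
\end{proof}

\section{Vanishing of cohomology and the exceptional sequence}\label{sExceptional}

A class $D$ is \emph{acyclic} if $H^\bullet(S,\sO_S(D))=0$. By Serre duality, $D$ is acyclic if and only if $K-D$ is. When $\chi(D)=0$, this holds if and only if neither $D$ nor $K-D$ is effective.

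\begin{proposition}\label{pAcyclic}
In the notation of \eqref{eTable}, all classes of the types $\pm\eta$, $\pm r$, $\rho$, $w-K$ and $K+L$ are acyclic.
\end{proposition}

\begin{proof}
The roots $\pm\eta$, $\pm r$, $\rho$ do not lie in $\Lambda$, and $w-K$ has negative degree. So none of them is effective. Their Serre duals are $K\mp\eta$, $K\mp r$, $K-\rho$ and $2K-w$. The first is not effective by Remark \ref{rBasic}(3), and the others are not effective by Corollary \ref{cEffective}. Finally, $K+L$ is Serre dual to $-L$, which is acyclic because $H^\bullet(\sO_S)\to H^\bullet(\sO_L)$ is an isomorphism.
\end{proof}

\begin{theorem}\label{tSequence}
For any frame and ordering in which all arrows point forwards, the sequence $(\sL_1,\dots,\sL_{11})$ is exceptional. Moreover, $\Hom(\sL_a,\sL_b)=0$ for all $a\ne b$.
\end{theorem}

\begin{proof}
Line bundles on $S$ are exceptional, as $p_g=q=0$. For $a<b$ we need $D_a-D_b$ to be acyclic. Proposition \ref{pAcyclic} and Serre duality cover every entry of \eqref{eTable} except $\ep_j-\ep_k$, where $j$ precedes $k$. This root is not in $\Lambda$, and its Serre dual is not effective because there is no arrow $k\to j$.

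Again by \eqref{eTable}, for $a<b$ the class $D_b-D_a$ has negative degree, or is a root outside $\Lambda$, or is of type $K-w$. In none of these cases is it effective, the last by Corollary \ref{cEffective}.
\end{proof}

\section{Deformations and rigidity of the sequence}\label{sDeformation}

We first let the surface vary.

\begin{lemma}\label{lFamily}
Let $t_0\in T$, and choose a frame and an ordering for $S_{t_0}$ as in Lemma \ref{lGraph}. Over a small ball $U$ around $t_0$, they extend to all $S_t$, with all arrows pointing forwards, and the resulting bundles $\sL_{i,t}$ vary in families. The set of arrows is constant outside a proper closed analytic subset of $U$.
\end{lemma}

\begin{proof}
Blowing up the fixed points of the involutions of $G$ on the surfaces $Y$ and dividing by $G$ gives a smooth proper family with fibres $S_t$. Over a ball the groups $\Pic S_t=H^2(S_t,\ZZ)$ are identified with one another, and the classes $K$, $L$, $C_i$ are constant. So a frame at $t_0$ is a frame at every $t$.

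Since $p_g=q=0$, the exponential sequence shows that every class comes from a line bundle on the total space. By semicontinuity, the locus where a given arrow is present is a closed analytic subset. Shrink the ball until it misses those loci which do not contain $t_0$. Then every arrow at $t$ is an arrow at $t_0$. The set of arrows is constant outside the union of those loci which are not the whole ball.
\end{proof}

The second part of Theorem \ref{tMain} thus reduces to the following statement.

\begin{proposition}\label{pRigid}
In the situation of Theorem \ref{tSequence}, the category $\langle\sL_1,\dots,\sL_{11}\rangle$ is determined up to equivalence by the set of arrows.
\end{proposition}

For the proof we need the forward extension groups. The only ones not yet accessible are given by the next lemma.

\begin{lemma}\label{lNoPencil}
If $v$ is a root with $v_0>0$, then $H^1(2K-v)=0$.
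\end{lemma}

\begin{proof}
Put $B=2K-v$. Then $\chi(B)=1$ and $h^2(B)=0$. Suppose that $H^1(B)\ne0$. Then $|B|$ contains a pencil $(B_s)_{s\in\PP^1}$. By Remark \ref{rBasic} its moving part $M$ is congruent to $B$, so $M\ne2K$, and $M^2<4$ by the index theorem. Hence one of the four points of Lemma \ref{lBase}, say $p$, is not a base point of the pencil. Let $B_0$ be the member through $p$.

Let $\sB\subset S\times\PP^1$ be the total space of the pencil, and put $\sK=\sO_S(K)\boxtimes\sO(1)$. Consider the exact sequences
\[
0\to\sO_S(mK-B)\boxtimes\sO(m-1)\to\sK^m\to\sK^m|_\sB\to0 .
\]
We have $H^0(K)=H^1(K)=0$. So the sequence for $m=1$, together with its restriction to $S\times\{0\}$, gives isomorphisms
\[
H^0(\sB,\sK)\xrightarrow{\ \sim\ }H^0(B_0,K)\xrightarrow{\ \sim\ }H^1(K-B)=H^1(B)^*\ne0.
\]
Choose $\lambda\ne0$ in $H^0(\sB,\sK)$. The class $2K-B=v$ is of type $r$ or $\rho$, hence acyclic. The sequence for $m=2$ therefore shows that
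\begin{equation}\label{eSquare}
\lambda^2=q_1(s)h_1+q_2(s)h_2\quad\text{on }\sB,
\end{equation}
with $q_1,q_2\in H^0(\PP^1,\sO(2))$. Near $(p,0)$ the projection $\sB\to S$ is an isomorphism, so $h_1,h_2$ are local coordinates on $\sB$ there. The square $\lambda^2$ vanishes at this point, and so vanishes to order at least $2$. This forces $q_1(0)=q_2(0)=0$. Thus $\lambda|_{B_0}$ is a nonzero section whose square is zero.

Write $B_0=B'+Z$, where $Z$ collects the components $C_i$. The divisor $B'$ is reduced. Otherwise it would be twice a curve of degree $1$, giving $F.B\in\{0,4,12\}$, whereas $F.B=4+2v_0\in\{5,6\}$. So $\lambda$ vanishes on $B'$, and $\lambda|_{B_0}$ is a nonzero element of
\[
H^0(\sO_Z(K-B'))=H^1(\sO_Z(B))^*.
\]
But $\sO_Z(B)$ is filtered by line bundles on the $C_i$ of degrees $B.C_i+2n$ with $n\ge0$, and $B.C_i=-v.C_i\ge-1$ because $v\ne\pm C_i$. Hence $H^1(\sO_Z(B))=0$, a contradiction.
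\end{proof}

\begin{lemma}\label{lExt}
For $a<b$, the dimensions of the groups $\Ext^n(\sL_a,\sL_b)$ depend as follows on the type of $D_a-D_b$:
\[
\begin{array}{c|ccccc}
&\eta,\ r&\rho&w-K&K-r,\ K-\rho&K+L\\ \hline
\Ext^1&0&1&1&0&0\\
\Ext^2&0&1&0&1&2
\end{array}
\]
For $D_a-D_b=\ep_j-\ep_k$, both dimensions are $1$ if there is an arrow $j\to k$, and both are $0$ otherwise.
\end{lemma}

\begin{proof}
Put $D=D_a-D_b$. We know that $h^0(-D)=0$ and $h^2(-D)=h^0(K+D)$, and $\chi(-D)$ is given by \eqref{eNumerics}. So in each case it suffices to find one of the two dimensions.

The types $\eta$ and $r$ are covered by Proposition \ref{pAcyclic}, and the types $K-r$ and $K-\rho$ by Lemma \ref{lNoPencil} and Serre duality. For the types $\rho$ and $\ep_j-\ep_k$, the class $K+D$ has degree $1$, so $h^0(K+D)\le1$ by Remark \ref{rBasic}(2); and $K+\rho$ is effective by Lemma \ref{lVertical}. For the type $w-K$ we have $h^0(w)=0$, as $w\notin\Lambda$. Finally, $(2K+L).L=-1$ gives $h^0(2K+L)=h^0(2K)=2$.
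\end{proof}

\begin{proof}[Proof of Proposition \ref{pRigid}]
The category is determined by a strictly unital minimal $A_\infty$-structure $(m_d)_{d\ge2}$ on the spaces $\Ext^\bullet(\sL_a,\sL_b)$, where $m_d$ has degree $2-d$; see \cite{Keller} and \cite[Ch.\ I]{Seidel}. By Lemma \ref{lExt} these graded spaces depend only on the set of arrows. It therefore suffices to show that, for $d\ge2$, the product $m_d$ vanishes on every chain of homogeneous morphisms
\[
\sL_{a_0}\to\sL_{a_1}\to\dots\to\sL_{a_d},\qquad a_0<\dots<a_d.
\]

Each morphism has degree at least $1$, so the product has degree at least $2$. It can be nonzero only if all the morphisms have degree $1$ and $\Ext^2(\sL_{a_0},\sL_{a_d})\ne0$. By \eqref{eTable} and Lemma \ref{lExt}, a nonzero morphism of degree $1$ either goes from an index in $\{1,2,9\}$ to one in $\{3,10,11\}$, or belongs to an arrow within the block $\{4,\dots,8\}$. Our chain must therefore be a path of $d\ge2$ arrows, say from $j$ to $k$. But then $\Ext^2(\sL_{a_0},\sL_{a_d})\ne0$ means that there is also an arrow $j\to k$. Two arrows would leave $j$, contrary to Lemma \ref{lGraph}.
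\end{proof}

\section{Non-fullness and existence of the phantoms}\label{sPhantom}

The following lemma is an elementary form of Kuznetsov's height criterion \cite{Kuz15}. Projections of skyscraper sheaves are used for the same purpose in \cite{Mattoo,LZ2}. We include the short proof.

\begin{lemma}\label{lNotFull}
Let $(\sL_1,\dots,\sL_n)$ be an exceptional sequence of line bundles on a smooth projective surface, with $\Hom(\sL_a,\sL_b)=0$ for $a\ne b$. Then $\langle\sL_1,\dots,\sL_n\rangle^\perp\ne0$.
\end{lemma}

\begin{proof}
Let $P_n=\sO_x$ be a skyscraper sheaf. Define $P_{n-1},\dots,P_0$ by the mutation triangles
\[
W_i\otimes\sL_i\to P_i\to P_{i-1},\qquad W_i=\RHom(\sL_i,P_i).
\]
Then $P_0$ lies in the orthogonal. We claim that $\RHom(\sL_a,P_i)$ is concentrated in degrees $\ge0$ for all $a\le i$. This is clear for $i=n$. It passes from $i$ to $i-1$ because, for $a<i$, the complex $W_i\otimes\RHom(\sL_a,\sL_i)$ is concentrated in degrees $\ge1$.

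In particular, every $W_i$ lies in degrees $\ge0$. Since $\RHom(\sO_x,\sL_i)=\CC[-2]$, we get $\Hom(\sO_x,W_i\otimes\sL_i)=0$. So all the maps $\Hom(\sO_x,P_i)\to\Hom(\sO_x,P_{i-1})$ are injective, and $P_0\ne0$.
\end{proof}

To compute the Grothendieck group we use Bloch's conjecture for our surfaces. Voisin proves it for the surfaces $V=Y/\langle\sigma\rangle$, and hence for their quotients.

\begin{theorem}[Voisin \cite{Voisin}]\label{tVoisin}
Every determinantal Barlow surface $S$ satisfies $\mathrm{CH}_0(S)=\ZZ$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tMain}]
Lemma \ref{lGraph} and Theorem \ref{tSequence} provide an exceptional sequence $(\sL_{1,t},\dots,\sL_{11,t})$ on each $S_t$. Let $\sA_t$ be its right orthogonal. This gives the semiorthogonal decomposition, and $\sA_t\ne0$ by Lemma \ref{lNotFull}.

The graded pieces of the codimension filtration on $\mathrm K_0(S_t)$ are quotients of $\ZZ$, $\Pic S_t=\ZZ^9$ and $\mathrm{CH}_0(S_t)=\ZZ$. So the group $\mathrm K_0(S_t)=\mathrm K_0(\sA_t)\oplus\ZZ^{11}$ is generated by $11$ elements, whence $\mathrm K_0(\sA_t)=0$. By the Hochschild--Kostant--Rosenberg theorem, $\mathrm{HH}_*(S_t)$ has dimension $\sum h^{p,q}=11$. Hochschild homology is additive in semiorthogonal decompositions \cite{Kuz09}, so $\mathrm{HH}_*(\sA_t)=0$. Thus $\sA_t$ is a phantom.

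This applies in particular to the sequences of Lemma \ref{lFamily}. By that lemma and Proposition \ref{pRigid}, the categories they generate are all equivalent outside a proper closed analytic subset of $U$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[AO]{AO} V. Alexeev and D. Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. \textbf{357} (2013), 743--759.

\bibitem[Bar]{Barlow} R. Barlow, \emph{A simply connected surface of general type with $p_g=0$}, Invent. Math. \textbf{79} (1985), 293--301.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BBKS]{BBKS} C. B\"ohning, H.-C. Graf von Bothmer, L. Katzarkov and P. Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

\bibitem[BBS]{BBS} C. B\"ohning, H.-C. Graf von Bothmer and P. Sosna, \emph{On the derived category of the classical Godeaux surface}, Adv. Math. \textbf{243} (2013), 203--231.

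\bibitem[Cat]{Cat} F. Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. \textbf{63} (1981), 433--465.

\bibitem[CP]{CP} F. Catanese and R. Pignatelli, \emph{On simply connected Godeaux surfaces}, in: Complex analysis and algebraic geometry, de Gruyter, 2000, 117--153.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[DW]{DW} I. Dolgachev and C. Werner, \emph{A simply connected numerical Godeaux surface with ample canonical class}, J. Algebraic Geom. \textbf{8} (1999), 737--764.

\bibitem[GO]{GO} S. Gorchinskiy and D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

\bibitem[HP]{HP} L. Hille and M. Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011), 1230--1280.

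\bibitem[Kel]{Keller} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[Kra]{Krah} J. Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem[Ku1]{Kuz09} A. Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[Ku2]{Kuz15} A. Kuznetsov, \emph{Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. \textbf{708} (2015), 213--243.

\bibitem[KLP]{KLP} A. Kuznetsov, S. Liu and A. Perry, \emph{Inducing t-structures on semiorthogonal components}, arXiv:2606.26193.

\bibitem[Lee]{Lee} Y. Lee, \emph{Bicanonical pencil of a determinantal Barlow surface}, Trans. Amer. Math. Soc. \textbf{353} (2001), 893--905.

\bibitem[LZ1]{LZ1} X. Lin and S. Zhang, \emph{Orlov's rationality conjecture for surfaces}, arXiv:2609.21807.

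\bibitem[LZ2]{LZ2} X. Lin and S. Zhang, \emph{Functorial height and Orlov's rationality conjecture}, arXiv:2611.23707.

\bibitem[Mat]{Mattoo} A. Mattoo, \emph{Objects of a phantom on a rational surface}, arXiv:2510.26107.

\bibitem[Rei]{Reid} M. Reid, \emph{Campedelli versus Godeaux}, in: Problems in the theory of surfaces and their classification (Cortona, 1988), Academic Press, 1991, 309--365.

\bibitem[Sei]{Seidel} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Voi]{Voisin} C. Voisin, \emph{Bloch's conjecture for Catanese and Barlow surfaces}, J. Differential Geom. \textbf{97} (2014), 149--175.

\end{thebibliography}

\end{document}
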